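# A local–global principle for symplectic quotients of K3 surfaces, and the K3 surfaces isomorphic to their quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quotient of a K3 surface $X$ by a symplectic automorphism of prime order $p$ is birational to a K3 surface $Y$, and the quotient map induces a Hodge similarity $T_Y\to T_X$. We determine, in every Picard number, which Hodge similarities arise in this way up to sign. The only obstructions are embeddings of quadratic spaces over finite fields. This characterizes the K3 surfaces with $X\simeq Y$ and gives sharp bounds for their Picard number and number of moduli. For involutions we list all their Néron–Severi groups of minimal rank. We obtain infinitely many 4-dimensional families on which a self-map of degree 2 induces real multiplication by $\sqrt2$, although its involution preserves no genus one fibration. We also give a 3-dimensional family in order 3 and the complete list in order 7.

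## 1. Introduction

All K3 surfaces in this paper are complex and projective. If $\sigma$ is a symplectic automorphism of prime order $p$ of $X$, the minimal resolution $Y$ of $X/\sigma$ is a K3 surface. The rational map $f:X\dashrightarrow Y$ gives a morphism of Hodge structures $f^*:T_Y\to T_X$ which multiplies the intersection form by $p$. We call any such morphism a *Hodge similarity of multiplier $p$*. A question of Shafarevich, studied in [N3], asks to what extent Hodge similarities come from rational maps. This is finer than their algebraicity, which has been announced in [OA] and is not used here.

When $Y\simeq X$ we say that $X$ is a *self-quotient of order $p$*. In this case $f^*$ is a real or complex multiplication. Van Geemen and Schütt [vGSc] found self-quotients of order 2 with $NS(X)\simeq U\oplus N$, where $N$ is the Nikulin lattice. They form families of dimension 5 and 4, with $f^*=\sqrt{-2}$ and $f^*=\sqrt2$ respectively. Garbagnati [G] found infinitely many other families of Picard number 10 with $NS(X)\simeq NS(Y)$. She left open whether these contain self-quotients, and whether the 5-dimensional family has an analogue in order 3.

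Our first aim is to decide, from $X$, $Y$ and the similarity alone, whether a quotient map exists. Our second aim is to describe the self-quotients.

For an even lattice put $q(x)=x^2/2$. Let $H$ and $H^-$ be the hyperbolic and the anisotropic plane over a finite field. An *embedding* of quadratic spaces, possibly degenerate, is an injective linear map preserving $q$. For each $p$ define spaces $V_0,V_1$ over $\mathbb F_p$, and $W_\ell$ over $\mathbb F_\ell$ for every prime $\ell\ne p$:

| $p$ | $V_0$ | $V_1$ | $W_\ell$ |
|---|---|---|---|
| 2 | $H^3$ | $H^4$ | $H^7$ |
| 3 | $H\oplus H^-$ | $H^2\oplus H^-$ | $H^5$ |
| 5 | $H$ | $H^2$ | $H^3$ |
| 7 | $(\mathbb F_7,x^2)$ | $H\oplus(\mathbb F_7,x^2)$ | $H^2$ if $\ell\equiv1,2,4 \bmod 7$, otherwise $H\oplus H^-$ |

In Section 3 we prove the main result.

**Theorem 1.1.** *Let $X,Y$ be K3 surfaces and $\psi:T_Y\to T_X$ a Hodge similarity of prime multiplier $p$. Put $T=T_X$ and $S=\psi(T_Y)$. There is a Galois rational map $f:X\dashrightarrow Y$ of degree $p$ with $f^*=\pm\psi$ if and only if $p\le7$ and the following hold:*

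*(a) $pT\subset S\subset pT^\vee$;*

*(b) $(T/S,\,q)$ embeds in $V_0$, and $(S/pT,\,q/p)$ embeds in $V_1$;*

*(c) $(T/\ell T,\,q)$ embeds in $W_\ell$ for every prime $\ell\neq p$.*

Every map of degree 2 is Galois, so for $p=2$ the theorem covers all rational maps of that degree. In Sections 4 and 6 we deduce the following.

**Theorem 1.2.** *A self-quotient of order $2,3,5,7$ has even Picard number, at least $10,14,18,20$ respectively. Families of self-quotients have dimension at most $5,3,1,0$ respectively. All these bounds are attained.*

In Section 5 we classify the families of minimal Picard number in order 2.

**Theorem 1.3.** *A lattice of rank 10 is the Néron–Severi group of a self-quotient of order 2 if and only if it is isometric to $K\oplus N$, where $K$ has rank 2 and $q_K=cQ$, with*

- *$c$ an odd positive integer;*
- *$Q$ a primitive integral binary form of discriminant $D\geq1$, all prime factors of $D$ being $\equiv\pm1 \bmod 8$.*

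*For each such $K$ there is a 4-dimensional family of self-quotients whose very general member has Néron–Severi group $K\oplus N$ and $f^*=\pm\sqrt2$. If $D$ is not a square, the involution of this member preserves no genus one fibration.*

The case $c=D=1$ is that of [vGSc]. It follows that no surface of Picard number 10 in the families of [G] mentioned above is a self-quotient (Corollary 5.1). The question on order 3 has a positive answer (Proposition 6.1).

The description of $T_Y$ through an embedding of $T_X$ in the invariant lattice goes back, for $p=2$, to Morrison [Mo] and Nikulin [N3]. It was applied to Kummer surfaces in [Me], [Ma], and to generic families in [vGS], [GS2], [GP]. The rational quadratic spaces $T_X\otimes\mathbb Q$ and $T_Y\otimes\mathbb Q$ are compared in [BSV]. Varesco [V] used symplectic quotients up to rational Hodge isometry to realize $\sqrt2$ and $\sqrt3$ by cycles. Here we solve the integral embedding problem, with classical tools from the arithmetic of quadratic forms, and obtain actual maps.

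We do not settle Shafarevich's question in general. In particular, nothing is claimed about non-Galois maps.

## 2. K3 surfaces with a symplectic automorphism of prime order and their quotients

The lattices $E_8$ and $A_2$ are negative definite. The *$\ell$-length* of a lattice is the minimal number of generators of the $\ell$-part of its discriminant group. We write $u$ for the discriminant form of $U(2)$; that of $N$ is $u^3$.

**Proposition 2.1** (see [N1], [Mo], [GS1, Theorem 4.1]). *Let $\sigma$ be a symplectic automorphism of prime order $p$ of $X$. Then $p\le7$ and $\sigma$ has $k=24/(p+1)$ fixed points. Its action on $H^2(X,\mathbb Z)\simeq\Lambda_{K3}$ is unique up to conjugation. For $p=2,3,5,7$ the invariant lattice $L$ is*
$$U^3\oplus E_8(2),\qquad U\oplus U(3)^2\oplus A_2^2,\qquad U\oplus U(5)^2,\qquad U(7)\oplus\begin{pmatrix}4&1\\1&2\end{pmatrix}.$$
*The lattice $\Omega=L^\perp$ is negative definite and has no vector of square $-2$. The primitive sublattice $M\subset H^2(Y,\mathbb Z)$ spanned rationally by the exceptional curves has discriminant $p^{k-2}$. For $p=2$ one has $\Omega=E_8(2)$ and $M=N$.*

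So $L$ has signature $(3,2k-5)$ and discriminant group $(\mathbb Z/p)^k$. From the list one reads off
$$L\otimes\mathbb Z_p=L_0\oplus L_1(p),\qquad L_0/pL_0\simeq V_0,\qquad L_1/pL_1\simeq V_1,\qquad L/\ell L\simeq W_\ell,$$
where $L_0,L_1$ are even unimodular $\mathbb Z_p$-lattices of rank $k-2$ and $k$. In this decomposition $pL^\vee\otimes\mathbb Z_p=pL_0\oplus L_1(p)$.

We use the following cases of two theorems of Nikulin.

**(U1)** [N2, Theorem 1.13.2]. An even indefinite lattice of rank $n\ge3$ is unique in its genus if, for each prime $\ell$, either its $\ell$-length is at most $n-2$, or $\ell$ is odd and its discriminant group has a direct summand $(\mathbb Z/\ell)^2$.

**(U2)** [N2, Theorem 1.14.4]. Let $T\subset\Lambda_{K3}$ be primitive of signature $(2,r-2)$, with $r\le 20$. Suppose that its $\ell$-length is at most $20-r$ for all odd $\ell$. If its 2-length is $22-r$, suppose also that its discriminant form has $u$ as an orthogonal summand. Then the primitive embedding of $T$ is unique up to isometries of $\Lambda_{K3}$.

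The next lemma is known for $p=2,3$; see [vGS], [GP].

**Lemma 2.2.** *With the notation of Proposition 2.1, $f^*T_Y=T_X\cap pL^\vee$.*

*Proof.* Resolve $f$ to a morphism $\tilde f:\tilde X\to Y$ by blow-ups over the fixed points. If $y\in M^\perp$, then $\tilde f^*y$ is orthogonal to all exceptional curves of $\tilde X\to X$. So $f^*$ embeds $M^\perp(p)$ isometrically in $L$.

For $x\in H^2(X,\mathbb Z)$ we have $f_*x\in M^\perp$ and $f^*f_*x=\sum_i(\sigma^i)^*x$. This sum is $p$ times the orthogonal projection of $x$ to $L\otimes\mathbb Q$. By unimodularity the projection has image $L^\vee$, hence $pL^\vee\subset f^*M^\perp$.

After dividing the forms by $p$, both lattices have discriminant $p^{k-2}$, so they are equal. Now intersect with $T_X\otimes\mathbb Q=f^*(T_Y\otimes\mathbb Q)$. ∎

**Lemma 2.3.** *Let $Z$ be one of the surfaces $X,Y$ of Proposition 2.1, and let $Z'$ be any K3 surface. Every Hodge isometry $T_{Z'}\to T_Z$ is, up to sign, induced by an isomorphism.*

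*Proof.* We first check the hypotheses of (U2) for $T_Z$, of rank $r$. They are automatic for $r\le10$. If $r\ge11$, then $p=2$. For odd $\ell$ the lattice $L\otimes\mathbb Z_\ell$ is unimodular of rank 14, so $T_X$ and $T_Y$ have $\ell$-length at most $14-r$.

Suppose that the 2-length is $22-r$. Then $NS(Z)=P(2)$ for an integral lattice $P$. This excludes $Z=Y$, since $N$ contains two vectors with odd product. If $Z=X$, then $P$ contains $E_8$, necessarily as an orthogonal summand, so $u$ splits off the discriminant form.

By (U2) the isometry extends to a Hodge isometry of the second cohomology groups. After composing it with $\pm1$ and with reflections in $(-2)$-curves, which fix $T_Z$, it preserves the ample cones. The Torelli theorem concludes the proof. ∎

## 3. The Hodge similarities induced by a quotient map

### 3.1. The local embeddings

We start with a classical form of Hensel's lemma; compare [Kn].

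**Lemma 3.1.** *Let $B$ be an even unimodular $\mathbb Z_\ell$-lattice, and $A$ a free $\mathbb Z_\ell$-module of finite rank with a quadratic form $q:A\to\mathbb Z_\ell$. Every embedding $A/\ell A\to B/\ell B$ lifts to a linear map $A\to B$ preserving $q$.*

*Proof.* Let $j$ be a lift such that $q(jx)=q(x)+\ell^n\beta(x,x)$, with $n\ge1$ and $\beta$ bilinear, not necessarily symmetric. Since $j(A)$ is a direct summand of the unimodular lattice $B$, there is a linear map $h:A\to B$ with $(jx,hy)=-\beta(x,y)$. Then $j+\ell^nh$ preserves $q$ modulo $\ell^{2n}$. Iterate and pass to the limit. ∎

We will also use that every quadratic space $V$ of dimension $n$ embeds in $H^n=V\oplus V^*$. Indeed, write $q(x)=\beta(x,x)$ and send $x$ to $(x,\beta(x,\cdot))$.

Let $S\subset T$ be as in Theorem 1.1. Since $T_Y$ is even, $q(S)\subset p\mathbb Z$. Together with (a), this shows that the two forms in (b) are well defined.

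**Lemma 3.2.** *If (a) and (b) hold, there is a primitive isometric embedding $j:T\otimes\mathbb Z_p\to L\otimes\mathbb Z_p$ such that $j^{-1}(pL^\vee\otimes\mathbb Z_p)=S\otimes\mathbb Z_p$.*

*Proof.* Choose a decomposition of modules $T\otimes\mathbb Z_p=A_0\oplus A_1$, not necessarily orthogonal, with $S\otimes\mathbb Z_p=pA_0\oplus A_1$. Then $T/S=A_0/pA_0$ and $S/pT=A_1/pA_1$. By Lemma 3.1 there is an isometric map $j_0:A_0\to L_0$, injective modulo $p$.

By (a) we have $(A_0,A_1)\subset p\mathbb Z_p$. Since $L_0$ is unimodular, there is a linear map $h:A_1\to L_0$ such that
$$(j_0a,hb)=(a,b)/p\qquad(a\in A_0,\ b\in A_1).$$
The form $q'(b)=q(b)/p-p\,q(hb)$ on $A_1$ is congruent to $q/p$ modulo $p$. So Lemma 3.1 gives an isometric map $j_1:(A_1,q')\to L_1$, injective modulo $p$. Define
$$j(a+b)=(j_0a+p\,hb,\ j_1b)\in L_0\oplus L_1(p).$$
Then
$$q(j(a+b))=q(a)+(a,b)+p^2q(hb)+p\,q'(b)=q(a+b).$$
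Modulo $p$ the map is $(j_0,j_1)$, so $j$ is primitive. Finally, $j(a+b)$ lies in $pL_0\oplus L_1(p)$ exactly when $a\in pA_0$. ∎

### 3.2. Proof of Theorem 1.1

Suppose that $f$ exists. Its Galois group acts biregularly on $X$ and fixes the pull-back of the 2-form of $Y$. So $f$ is the quotient map by a symplectic automorphism, and $S=T\cap pL^\vee$ by Lemma 2.2. As $pL\subset pL^\vee\subset L$, this gives (a). Since $T$ is primitive in $L$, the maps
$$T/S\to L/pL^\vee,\qquad S/pT\to pL^\vee/pL,\qquad T/\ell T\to L/\ell L$$
are injective. This gives (b) and (c).

Conversely, assume (a), (b), (c), and let $r$ be the rank of $T$.

**Step 1: a rational embedding.** Lemmas 3.1 and 3.2 give primitive isometric embeddings $j_\ell:T\otimes\mathbb Z_\ell\to L\otimes\mathbb Z_\ell$ for all primes $\ell$, including $p$. In particular $r\le2k-2$.

If $r=2k-2$, then $\det T/\det L$ is a square in every $\mathbb Q_\ell$, hence in $\mathbb Q$. But it is negative, because the signatures are $(2,2k-4)$ and $(3,2k-5)$. Thus $r\le2k-3$, and $T\otimes\mathbb R$ embeds in $L\otimes\mathbb R$. The Hasse–Minkowski theorem [OM, 66:3] now gives an isometric embedding $\varphi:T\otimes\mathbb Q\to L\otimes\mathbb Q$.

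**Step 2: an integral embedding.** For almost all $\ell\ne p$, the lattice $T\otimes\mathbb Z_\ell$ is unimodular and $\varphi$ maps it into $L\otimes\mathbb Z_\ell$, necessarily primitively. For these $\ell$ put $g_\ell=1$. For the other primes, Witt's theorem gives $g_\ell\in O(L\otimes\mathbb Q_\ell)$ with $g_\ell j_\ell=\varphi$.

Let $L'\subset L\otimes\mathbb Q$ be the lattice with completions $g_\ell(L\otimes\mathbb Z_\ell)$. By construction $\varphi(T)$ is primitive in $L'$ and $\varphi(S)=\varphi(T)\cap pL'^\vee$. The lattice $L'$ is in the genus of $L$, so $L'\simeq L$ by (U1). We obtain a primitive embedding
$$j:T\to L\subset\Lambda_{K3}\qquad\text{with}\qquad j(S)=j(T)\cap pL^\vee .$$

**Step 3: the automorphism.** By surjectivity of the period map there is a marked K3 surface $X'$ with $T_{X'}=j(T)$ as Hodge structures. It is projective, since $T$ has signature $(2,r-2)$.

The lattice $NS(X')\cap L$ contains positive vectors. A $(-2)$-class of $NS(X')$ orthogonal to this lattice would lie in $\Omega$, which is impossible. Since the walls are locally finite in the positive cone, some positive class of $NS(X')\cap L$ is orthogonal to no $(-2)$-class of $NS(X')$. Changing the marking by a sign and by reflections, we may assume that this class is ample.

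The isometry of $\Lambda_{K3}$ in Proposition 2.1 now fixes the period and an ample class. By the Torelli theorem it is induced by a symplectic automorphism of $X'$.

**Step 4: the two surfaces.** Let $f':X'\dashrightarrow Y'$ be the quotient map. By Lemma 2.2, $f'^*T_{Y'}=j(S)$. Hence
$$j:T_X\to T_{X'}\qquad\text{and}\qquad (f'^*)^{-1}j\psi:T_Y\to T_{Y'}$$
are Hodge isometries. By Lemma 2.3 they are induced, up to sign, by isomorphisms $X'\simeq X$ and $Y'\simeq Y$. These transform $f'$ into the required map. ∎

The quotient by a van Geemen–Sarti involution has a dual isogeny. The theorem tells us exactly when a quotient map has such a dual.

**Corollary 3.3.** *Let $f:X\dashrightarrow Y$ be a Galois rational map of prime degree $p$, and put $S=f^*T_Y\subset T=T_X$. There is a Galois rational map $g:Y\dashrightarrow X$ of degree $p$ with $f^*g^*=\pm p$ on $T$ if and only if $(S/pT,q/p)$ embeds in $V_0$.*

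*Proof.* Apply Theorem 1.1 to $p(f^*)^{-1}:T_X\to T_Y$. Condition (a) follows from (a) for $f^*$. Condition (c) is unchanged, since $W_\ell$ has even dimension and is therefore isometric to its nonzero multiples. The two spaces in (b) are interchanged, and $V_0$ embeds in $V_1$. ∎

## 4. K3 surfaces isomorphic to their quotient

Recall from [Z] that the Hodge endomorphisms of $T_X\otimes\mathbb Q$ form a totally real or CM field, and that the adjoint of $\alpha$ is its complex conjugate $\bar\alpha$. So $\alpha$ has multiplier $p$ if and only if $\alpha\bar\alpha=p$.

**Corollary 4.1.** *Let $p\le7$. A K3 surface $X$ is a self-quotient of order $p$ if and only if $T=T_X$ satisfies (c) and has a Hodge endomorphism $\alpha$ such that*
$$\alpha\bar\alpha=p,\qquad \alpha T\subset T,\qquad\bar\alpha T\subset T,\qquad (\alpha T,T)\subset p\mathbb Z, \tag{4.1}$$
*the space $(T/\alpha T,q)$ embeds in $V_0$, and $(T/\bar\alpha T,q)$ embeds in $V_1$. In this case one of $\pm\alpha$ is induced by a quotient map $X\dashrightarrow X$.*

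*Proof.* This is Theorem 1.1 for $Y=X$, since $\alpha$ induces an isometry $(T/\bar\alpha T,q)\simeq(\alpha T/pT,q/p)$. ∎

**Remark 4.2.** If $p=2$ and $\rho(X)\ge16$, the spaces $T/\alpha T$ and $T/\bar\alpha T$ have dimension at most 3, and $T/\ell T$ has dimension at most 6. All the embeddings then exist, so (4.1) alone characterizes the self-quotients.

**Lemma 4.3.** *Let $T$ be an even $\mathbb Z_p$-lattice and $\alpha$ an endomorphism, with adjoint $\bar\alpha$, satisfying (4.1) over $\mathbb Z_p$. Suppose that the bilinear form on $T/\alpha T$ is nondegenerate. Then $\bar\alpha T=\alpha T$ and $T\simeq A\oplus A(p)$, where $A$ is the even unimodular lattice with reduction $T/\alpha T$.*

*Proof.* By hypothesis $\alpha T=T\cap pT^\vee$. Since $(\bar\alpha x,y)=(x,\alpha y)$, we get $\bar\alpha T\subset\alpha T$. These lattices have the same index in $T$, so they coincide.

A lift of a basis of $T/\alpha T$ spans a unimodular orthogonal summand $A$, and $\alpha T=pA\oplus A^\perp$. The lattice $A^\perp(1/p)$ is even, with reduction $(\alpha T/pT,q/p)\simeq(T/\bar\alpha T,q)$. It is isometric to $A$ by Lemma 3.1. ∎

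**Proposition 4.4.** *Let $X$ be a self-quotient of order $p$, let $\alpha=f^*$, and let $r$ be the rank of $T=T_X$.*

1. *The rank $r$ is even and $r\le2k-4$.*
2. *If $r=2k-4$, then $T\otimes\mathbb Z_p\simeq L_0\oplus L_0(p)$ and $\alpha^2/p$ is a root of unity.*
3. *The periods of the self-quotients with transcendental rank $r$ lie in countably many loci of dimension at most $r/2-1$.*

*Proof.* We have $|\det\alpha|=p^{r/2}$. So $r$ is even, and $r/2=\dim T/\alpha T\le\dim V_0=k-2$.

If equality holds, then $T/\alpha T\simeq V_0$ and Lemma 4.3 applies. It gives the structure of $T\otimes\mathbb Z_p$ and shows that $\alpha/\bar\alpha=\alpha^2/p$ preserves $T$. This number is an algebraic integer all of whose conjugates have absolute value 1, hence a root of unity.

Finally, there are countably many pairs $(T,\alpha)$, and the period lies in an eigenspace of $\alpha$. As $\alpha\notin\mathbb Q$, this eigenspace has dimension at most $r/2$. ∎

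Since $k=8,6,4,3$, this proves the bounds in Theorem 1.2. For $p=2$ they are attained by [vGSc, Proposition 6.2]. The other primes are treated in Section 6.

## 5. Order 2 and Picard number 10

In this section we prove Theorem 1.3.

### 5.1. The conditions are necessary

Let $X$ be a self-quotient of order 2 with $\rho(X)=10$. Let $P=NS(X)\cap L$ be the orthogonal complement of $T=T_X$ in $L$. It has signature $(1,1)$.

By Proposition 4.4, $T\otimes\mathbb Z_2\simeq U^3\oplus U(2)^3$. The summand $U^3$ splits off $L\otimes\mathbb Z_2$. Its complement is $B(2)$, with $B$ even unimodular of reduction $V_1=H^4$. The summand $U(2)^3$ splits off $B(2)$ and leaves $U(2)$. Therefore
$$P=K(2),\qquad K\text{ even},\qquad K\otimes\mathbb Z_2\simeq U.$$
Write $q_K=cQ$ with $c>0$ and $Q$ primitive of discriminant $D$. Then $c$ and $D$ are odd, and $D\ge1$.

Let $\ell$ be odd. Since $L\otimes\mathbb Z_\ell$ is unimodular, the discriminant forms of $T$ and $P$ are opposite at $\ell$. Moreover $\alpha$ is an automorphism of $T\otimes\mathbb Z_\ell$ which doubles the form. So the $\ell$-part of the discriminant form of $P$ is isometric to its double, that is, to the $\ell$-part of the discriminant form of $K$.

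If $\ell\mid D$, the Jordan component of $K\otimes\mathbb Z_\ell$ of largest scale has rank one and is not unimodular. Its determinant modulo squares of units is an invariant of the discriminant form. Hence 2 is a square modulo $\ell$, that is, $\ell\equiv\pm1\bmod 8$.

The discriminant form of $NS(X)$ is the opposite of that of $T$, so it is the sum of $u^3$ and the discriminant form of $K$. By (U1), $NS(X)\simeq K\oplus N$.

### 5.2. Construction of the families with real multiplication

Let $K$ be as in Theorem 1.3. Since $D$ is an odd discriminant and $D\equiv\pm1\bmod8$, we have $D\equiv1\bmod 8$.

Put $F=\mathbb Q(\sqrt2)$ and $\mathcal O=\mathbb Z[\sqrt2]$. If $R$ is an $\mathcal O$-lattice with symmetric bilinear form $h$, let $\operatorname{tr}R$ be the underlying $\mathbb Z$-lattice with form $\frac12\operatorname{Tr}_{F/\mathbb Q}h$. We use the same notation for completions. Multiplication by $\sqrt2$ is self-adjoint on $\operatorname{tr}R$. We construct $T=\operatorname{tr}R$ by prescribing the completions of a lattice $R$ of rank 6.

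**The determinant.** The ring $\mathcal O$ is principal and has a unit of norm $-1$, and all primes dividing $D$ split in it. Choosing one prime ideal above each of them, we find a totally positive $\delta_0$ with $\mathcal O/\delta_0\simeq\mathbb Z/D$. Its norm is $D\equiv1\bmod8$, so $\delta_0\equiv1\bmod2\mathcal O$. Put $\delta=c\delta_0$.

**The odd primes.** For each odd $\ell$ there is a unit $\varepsilon$ of $\mathcal O\otimes\mathbb Z_\ell$ such that
$$\operatorname{tr}\langle\varepsilon\delta\rangle\simeq K(-1)\otimes\mathbb Z_\ell.$$
If $\ell\nmid D$, both sides are $c$ times a unimodular binary lattice. Their determinants can be matched because the norm is surjective on units. If $\ell\mid D$, then $\mathcal O\otimes\mathbb Z_\ell=\mathbb Z_\ell^2$. Both sides have the form $\langle ce_1\rangle\oplus\langle cDe_2\rangle$ with units $e_i$, and the two components of $\varepsilon$ can be chosen independently. Put
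$$R_\ell=\langle1,1,1,1,\varepsilon,\varepsilon\delta\rangle .$$

**The prime 2.** For $\eta\equiv1\bmod 2\mathcal O$ let
$$G(\eta)=\begin{pmatrix}2+\sqrt2&1\\1&(2-\sqrt2)\frac{1+\eta}2\end{pmatrix},\qquad\det G(\eta)=\eta .$$
Let $B$ be one of the lattices $G(\delta)$, $G(1)$, $(1+\sqrt2)G(1)$. We have $h(x,x)\in\sqrt2\,\mathcal O$ for all $x\in B$. So $\operatorname{tr}B$ is even, and $\alpha=\sqrt2$ satisfies (4.1).

The two basis vectors have product 1 in $\operatorname{tr}B$, so $B/\sqrt2B$ is a nondegenerate plane. For $G(1)$ both basis vectors have $q=1$, and the plane is $H^-$. For $(1+\sqrt2)G(1)$ the second one has $q=0$, and the plane is $H$.

We can therefore label the two $\mathcal O\otimes\mathbb Z_2$-lattices
$$G(\delta)\oplus G(1)\oplus G(1),\qquad G(\delta)\oplus G(1)\oplus(1+\sqrt2)G(1)$$
as $R^+$ and $R^-$ in such a way that
$$R^+/\sqrt2R^+\simeq H^3,\qquad R^-/\sqrt2R^-\simeq H^2\oplus H^-.$$
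Both have determinant $\delta$ up to squares. By Lemma 4.3, $\operatorname{tr}R^+\otimes\mathbb Q_2$ is hyperbolic, whereas $\operatorname{tr}R^-\otimes\mathbb Q_2$ has the anisotropic kernel $x^2+xy+y^2+2(z^2+zw+w^2)$. So the quadratic spaces spanned by $R^+$ and $R^-$ over $F\otimes\mathbb Q_2$ are not isometric. They therefore have opposite Hasse invariants.

**The global lattice.** At the two real places of $F$ prescribe the signatures $(2,4)$ and $(0,6)$. Both are compatible with the determinant $\delta$.

Local quadratic spaces with a common global determinant come from a space over $F$ if their Hasse invariants are almost all trivial and have product 1 [OM, 72:1]. This holds for exactly one of the choices $R^\pm$. In the resulting space take a lattice $R$ with the prescribed completions, and put $T=\operatorname{tr}R$. It is an even lattice of signature $(2,10)$.

We claim that the choice is $R^+$. By Milgram's formula the normalized Gauss sum of the discriminant form of $T$ is 1. The odd part of this form is the discriminant form of $K(-1)$. Its Gauss sum is also 1, since $K$ has signature $(1,1)$. By Lemma 4.3 the Gauss sum of the 2-part is $+1$ for $R^+$ and $-1$ for $R^-$. This proves the claim.

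Thus $T/\sqrt2\,T\simeq H^3$. Moreover $T$ and $K\oplus N$ have opposite discriminant forms, so they are orthogonal complements in $\Lambda_{K3}$.

For odd $\ell$, the lattice $T\otimes\mathbb Z_\ell$ is the sum of $K(-1)\otimes\mathbb Z_\ell$ and a unimodular lattice of rank 10. The latter has determinant $-1$ up to squares, since $\det T=2^6c^2D$ and $\det K=-c^2D$. Therefore
$$T/\ell T\simeq \big(K(-1)/\ell\big)\oplus H^5,$$
which embeds in $H^7$.

**The surfaces.** One eigenspace of $\sqrt2$ on $T\otimes\mathbb R$ has signature $(2,4)$. The periods in its complexification form a domain of dimension 4. No nonzero vector of $T$ is orthogonal to this eigenspace. So a very general period defines a K3 surface $X$ with $T_X=T$ and $NS(X)=K\oplus N$, and $\sqrt2$ is a Hodge endomorphism of $T_X$. We have checked all the conditions of Corollary 4.1, so $X$ is a self-quotient with $f^*=\pm\sqrt2$.

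By Section 5.1, the invariant part of $NS(X)$ has rank 2 and determinant $-4c^2D$. If $D$ is not a square, it contains no nonzero isotropic vector, so no genus one fibration is preserved. This completes the proof of Theorem 1.3. ∎

The smallest non-square value is $D=17$.

**Corollary 5.1.** *Let $NS(X)\simeq(\langle4d\rangle\oplus E_8(2))'\oplus\langle-2d\rangle$, as in [G, Section 2]. Then $X$ is not isomorphic to the resolved quotient by any of its symplectic involutions.*

*Proof.* As shown in [G], this lattice is isometric to $\langle4d\rangle\oplus N\oplus\langle-2d\rangle$. Its 2-length is 8, whereas the lattices in Theorem 1.3 have 2-length 6. ∎

## 6. Orders 3, 5 and 7

The following family adapts the method of [vGSc], which composes an isogeny with an involution of the base, to a section of order 3.

**Proposition 6.1.** *Let $a(t)$ be an even polynomial of degree 2 and $c(t)$ an odd polynomial of degree 5, both general. The elliptic K3 surfaces*
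$$y^2+3a(t)\,xy+\left(\tfrac12a(t)^3+c(t)\right)y=x^3$$
*form a 3-dimensional family of self-quotients of order 3, with $f^*=\pm\sqrt{-3}$. The very general member has Picard number 14.*

*Proof.* Let $E_{a,b}$ be the curve $y^2+3axy+by=x^3$ over $\mathbb C(t)$. Its discriminant is $27b^3(a^3-b)$, and the point $(0,0)$ has order 3. By Vélu's formulas, the invariants $c_4,c_6$ of the quotient by this point are $9$ and $-27$ times those of $E_{a,a^3-b}$. So the quotient is isomorphic to $E_{a,a^3-b}$, by an isomorphism which rescales the invariant differential by $\sqrt{-3}$.

For $b=\frac12a^3+c$ we have $a^3-b=b(-t)$. Hence $t\mapsto-t$ identifies the quotient with the original surface, and $f^*=\pm\sqrt{-3}$. For general $a,c$ the singular fibers are $6I_3+6I_1$, so the surface is K3.

The five coefficients are taken up to the 2-dimensional torus which rescales $t$ and $(x,y)$. A K3 surface has countably many elliptic fibrations. For a fibration as above, only finitely many involutions of the base exchange the two sets of six singular fibers. So the family has dimension 3. By Proposition 4.4, the self-quotients with $\rho>14$ lie in countably many loci of dimension at most 2. ∎

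**Example 6.2.** Let $p=5$, $T=U\oplus U(5)$ and $\alpha(x,y)=(-5y,x)$. Then $\bar\alpha=-\alpha$ and (4.1) holds. Moreover $T/\alpha T\simeq H$, and $T/\ell T\simeq H^2$ for $\ell\neq5$. An eigenspace of $\alpha$ is isotropic and has Hermitian signature $(1,1)$. Corollary 4.1 gives a 1-dimensional family of self-quotients of order 5, whose very general member has Picard number 18.

**Proposition 6.3.** *A K3 surface $X$ is a self-quotient of order 7 if and only if $\rho(X)=20$ and the form $q$ on $T_X$ is equivalent to*
$$c\,(x^2+xy+2y^2)\qquad\text{or}\qquad c\,(x^2+7y^2),$$
*where all prime factors of the integer $c\geq1$ are $\equiv1,2,4\bmod7$.*

*Proof.* Let $X$ be a self-quotient. By Proposition 4.4, $T=T_X$ has rank 2 and $\alpha^2/7$ is a root of unity. So 7 ramifies in the imaginary quadratic field $\mathbb Q(\alpha)$. The only roots of unity in such a field are $\pm1$, hence $\alpha=\pm\sqrt{-7}$.

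The two orders containing $\sqrt{-7}$ have class number one. Thus $q$ is a multiple $cQ$ of one of their norm forms, which are the two forms in the statement. Conversely, each such lattice has the Hodge endomorphism $\alpha=\sqrt{-7}$, and (4.1) holds.

It remains to examine the embeddings. Both $T/\alpha T$ and $T/\bar\alpha T$ equal $(\mathbb F_7,cx^2)$. So the conditions at 7 say that $c$ is a nonzero square modulo 7.

If $\ell\equiv1,2,4\bmod7$, then (c) is automatic, since $W_\ell=H^2$. Any other prime $\ell\ne7$ is odd, and $W_\ell=H\oplus H^-$. This space contains every nondegenerate plane and no totally isotropic plane, so (c) says that $\ell\nmid c$. Finally, a product of primes $\equiv1,2,4\bmod 7$ is a nonzero square modulo 7. ∎

This completes the proof of Theorem 1.2.

## References

[BSV] S. Boissière, A. Sarti, D. C. Veniani, *On prime degree isogenies between K3 surfaces*, arXiv:1510.07465.

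[G] A. Garbagnati, *Specializations of symplectic and van Geemen–Sarti involutions on K3 surfaces*, arXiv:2603.00367.

[GP] A. Garbagnati, Y. Prieto Montañez, *Order 3 symplectic automorphisms on K3 surfaces*, Math. Z. 301 (2022).

[GS1] A. Garbagnati, A. Sarti, *Symplectic automorphisms of prime order on K3 surfaces*, J. Algebra 318 (2007).

[GS2] A. Garbagnati, A. Sarti, *Projective models of K3 surfaces with an even set*, Adv. Geom. 8 (2008).

[vGS] B. van Geemen, A. Sarti, *Nikulin involutions on K3 surfaces*, Math. Z. 255 (2007).

[vGSc] B. van Geemen, M. Schütt, *On families of K3 surfaces with real multiplication*, arXiv:2310.05196.

[Kn] M. Kneser, *Quadratische Formen*, Springer, 2002.

[Ma] S. Ma, *On K3 surfaces which dominate Kummer surfaces*, arXiv:0905.4107.

[Me] A. Mehran, *Double covers of Kummer surfaces*, Manuscripta Math. 123 (2007).

[Mo] D. R. Morrison, *On K3 surfaces with large Picard number*, Invent. Math. 75 (1984).

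[N1] V. V. Nikulin, *Finite groups of automorphisms of Kählerian K3 surfaces*, Trudy Moskov. Mat. Obshch. 38 (1979).

[N2] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[N3] V. V. Nikulin, *On rational maps between K3 surfaces*, in: Constantin Carathéodory: an international tribute, World Scientific, 1991.

[OA] OpenAI, *The rational Hodge conjecture for products of K3 surfaces*, preprint, 2026, github.com/openai/math.

[OM] O. T. O'Meara, *Introduction to quadratic forms*, Springer, 1963.

[V] M. Varesco, *Hodge similarities, algebraic classes, and Kuga–Satake varieties*, arXiv:2304.02519.

[Z] Yu. G. Zarhin, *Hodge groups of K3 surfaces*, J. Reine Angew. Math. 341 (1983).
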